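\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof that the Lifting Problem is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic surface in a 3-manifold $M$ is ``liftable'' if it is the projection of a
surface embedded in $M\times\R$. Ben-Hadar proved that deciding liftability is
NP-complete. His main theorem converts a symmetric 3-sat formula, in polynomial time,
into a closed orientable immersed surface in the 3-ball whose ``lifting formula'' is the
given one, up to tautological clauses.

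We give a short, self-contained proof of this theorem and of NP-completeness. We draw the
formula as a system of red and blue arcs on the boundary $\Sigma$ of a perforated board.
In a collar of $\Sigma$, the required surface is the union of the graphs of three
functions $r$, $0$ and $-b$, where $r\geq 0$ vanishes exactly on the red arcs and
$b\geq 0$ exactly on the blue ones. One local calculation shows that this surface is
generic, closed and orientable, and finds its lifting formula.
\end{abstract}

\section{Introduction}

This paper concerns projections of knotted surfaces. A knotted surface is a proper,
locally flat embedding of a compact surface in $M\times\R$, where $M$ is a 3-manifold. We
work in the PL category, for which our reference is \cite{RS}.

In general position, the projection of a knotted surface to $M$ is a ``generic surface''.
Its sheets cross in pairs along double arcs and in threes at triple values, and a double
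arc can end only at a branch value or on $\partial M$. The ``lifting problem'' asks
whether a given generic surface arises in this way. The closest earlier work is the
following.

1) Giller \cite{Gil}, Carter and Saito \cite{CS} and Satoh \cite{Sat} found combinatorial
criteria for liftability.

2) In \cite{BH}, Ben-Hadar expressed liftability by a 3-sat formula, the lifting formula
of the surface, and proved that the lifting problem is NP-complete. Hardness comes from
his main theorem, which realizes formulas by closed orientable immersed surfaces in $D^3$.
We know of no other proof of that theorem.

3) In \cite{Gor}, Gorelov showed that a non-degenerate simplicial map lifts iff the
preimages of the vertices have compatible linear orders. He also realized formulas by
generic immersions, of surfaces with boundary into handlebodies.

4) In \cite{Kam}, Kamada introduced ``charts'', which are graphs that describe surfaces
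braided over a disc. Nakamura used charts on closed surfaces (see \cite{Nak}). Carter and
Kamada \cite{CK1,CK2} studied unoriented charts, and observed that orienting such a chart
suitably lifts the surface that it describes.

We will prove Ben-Hadar's theorem by the method of 4). His proof first encodes the formula
in an enriched graph, and uses a case analysis of orientations to recover the lifting
formula from this graph. It then surrounds each triple value by a ``casing'' described by
a movie, joins the casings by two kinds of tubes, and triangulates the result using eight
types of blocks. We need none of these constructions. We only draw curves on an embedded
surface $\Sigma$, and take the union of the graphs of three functions on $\Sigma$. The
underlying surface covers $\Sigma$, so it is closed and orientable automatically.

Several ingredients are borrowed. The terminology and the lifting formula come from
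\cite{BH}, as does the idea of balancing a formula with tautological clauses. Our two
colors play the role of the preferred and non-preferred edges there. Lemma~\ref{Heights}
is essentially a case of the criterion in 3), and the condition that we find at a triple
value is the familiar orientation condition at a 6-valent vertex of a chart. Our
contribution is the reduction through charts, with its explicit surface and triangulation.
No result from 1)--4) is assumed.

Sections~\ref{SecSat} and \ref{SecGen} treat formulas and liftings, and
Section~\ref{SecNP} shows that the lifting problem is in NP. We state the main theorem in
Section~\ref{SecMain} and prove it in Sections~\ref{SecChart} and \ref{SecHard}. A reader
who knows \cite{BH} can begin at Section~\ref{SecMain}.

\section{Symmetric 3-sat Formulas}\label{SecSat}

We begin with the problem that will be reduced to the lifting problem.

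\begin{defn}
1) A literal is a variable $x_j$ (a positive literal) or its negation $\neg x_j$ (a
negative one). The ``mirror pair'' of three literals is the formula
\[
N(\lambda_1,\lambda_2,\lambda_3)=(\lambda_1\vee\lambda_2\vee\lambda_3)\wedge
(\neg\lambda_1\vee\neg\lambda_2\vee\neg\lambda_3).
\]
It holds iff the three literals do not all have the same truth value.

2) A ``symmetric 3-sat formula'' is a conjunction of mirror pairs. Variables may repeat
within a pair, and pairs may repeat.

3) Two such formulas are ``almost equal'' if they differ only in the order of the clauses
and of the literals in a clause, and by mirror pairs of the form
$N(\lambda,\neg\lambda,\neg\lambda)$. These pairs are tautologies, so almost equal
formulas are equivalent.
\end{defn}

Satisfiability of symmetric formulas is the classical not-all-equal 3-sat problem
\cite{Sch}. We recall the standard reduction.

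\begin{lem}\label{NAE}
Deciding whether a symmetric 3-sat formula is satisfiable is NP-hard.
\end{lem}

\begin{proof}
Satisfiability of a conjunction of clauses $\alpha\vee\beta\vee\gamma$ is NP-hard
\cite{GJ}. Take one new variable $z$, and a new variable $y$ for each clause. Replace the
clause by $N(\alpha,\beta,y)\wedge N(\neg y,\gamma,z)$. Negating all the variables
preserves the new formula, so we may assume that $z=0$. If $\alpha=\beta=\gamma=0$, then
neither value of $y$ satisfies both pairs. Otherwise $y=\neg(\alpha\vee\beta)$ does.
\end{proof}

\section{Generic Surfaces and Liftings}\label{SecGen}

In this section we define the lifting formula and prove that it decides liftability.

\begin{defn}\label{Generic}
1) A compact subpolyhedron $S$ of a compact 3-manifold $M$ is a ``generic surface'' if,
near each point of $S$, the pair $(M,S)$ is PL homeomorphic to one of six models:

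a) one, two or three coordinate planes in $\R^3$ (a regular, double or triple value);

b) the cone on a figure 8 in $S^2$ (a branch value);

c) one or two vertical coordinate half-planes in the upper half-space (a regular or double
boundary value).

2) The planes and half-planes in the models are called ``sheets'', and the cone in b)
counts as a single sheet, parametrized by a disc. Separating the sheets gives a compact
``underlying surface'' $F$ and a map $i:F\to M$ with image $S$. Each point of $S$ has one
preimage for each sheet of its model.

3) A ``lifting'' of $S$ is a locally flat embedding $(i,h):F\to M\times\R$. We call $h$
the height. The word ``higher'' always refers to $h$.

4) The double lines of the models, continued straight through the triple values, form
immersed intervals and circles, called ``double arcs''. Two sheets cross along each of
them. If traveling along the arc does not interchange these sheets, they sweep out two
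``strips''.
\end{defn}

\begin{defn}\label{Formula}
Suppose that every double arc of $S$ has two strips. Number the arcs, and name the strips
of each arc $0$ and $1$. Let the variable $x_j$ stand for the name of the higher strip at
the $j$th arc.

At a triple value, call the sheets $D_1,D_2,D_3$, with indices modulo 3. If $D_l$ and
$D_{l+1}$ cross along the $j$th arc, then the statement ``$D_l$ is higher than
$D_{l+1}$'' is a literal $\lambda_l$. It is $x_j$ if $D_l$ is in the 1-strip there, and
$\neg x_j$ otherwise. The ``lifting formula'' of $S$ is the conjunction of the pairs
$N(\lambda_1,\lambda_2,\lambda_3)$ over all the triple values. It says that the three
sheets are never ordered cyclically.
\end{defn}

Triangulate $(M,S)$ so that no edge joins two branch values. Any triangulation has this
property after one barycentric subdivision. Pull the triangles of $S$ back to $F$. An edge
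on a double arc then has two preimages $pq$ and $p'q'$, with $i(p)=i(p')$ and
$i(q)=i(q')$, which we call ``twin edges''. We have $p=p'$ only when $i(p)$ is a branch
value, so twin edges share at most one end.

\begin{defn}
A ``ranking'' is a function $h$ from the vertices of $F$ to $\{1,2,3\}$ such that:

a) distinct vertices with the same image have distinct values;

b) $(h(p)-h(p'))(h(q)-h(q'))\geq 0$ for all twin edges $pq$ and $p'q'$.
\end{defn}

\begin{lem}\label{Heights}
A generic surface is liftable iff it has a ranking.
\end{lem}

\begin{proof}
The height of a lifting satisfies a), and it satisfies b) by the intermediate value
theorem. Replace the height of each vertex by its rank among the vertices with the same
image. This gives a ranking.

Conversely, extend a ranking $h$ linearly over the triangles of $F$. Two distinct points
with the same image are either vertices, or corresponding interior points of twin edges.
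In the first case their heights differ by a). In the second case, the difference of
heights is linear along the edge, does not change sign by b), and is non-zero at one end
at least. It is therefore non-zero in the interior. Thus $(i,h)$ is an embedding.

Away from the branch values, the embedded surface is locally the graph of a function over
a flat sheet, so it is locally flat. At a branch value it is the cone on a knot that
projects to a figure 8. A knot with one crossing is trivial, so the surface is locally
flat there too.
\end{proof}

\begin{thm}\label{Criterion}
If every double arc of $S$ has two strips, then $S$ is liftable iff its lifting formula is
satisfiable.
\end{thm}

\begin{proof}
In a lifting, the same strip is higher all along a double arc, by continuity. This gives
values to the variables. They satisfy the formula, since three real numbers cannot be
ordered cyclically.

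Conversely, a satisfying assignment compares every two vertices of $F$ with the same
image. There are no cycles, so it orders the preimages of each vertex linearly. The ranks
in these orders satisfy a). They satisfy b) because twin edges are compared by the same
variable at both ends.
\end{proof}

\section{The Lifting Problem is in NP}\label{SecNP}

As in \cite{BH}, an input of the lifting problem is a finite simplicial complex $M$ with a
subcomplex $S$. We accept it if $M$ is a 3-manifold and $S$ is a liftable generic surface
in $M$. The certificate will be a ranking.

\begin{thm}\label{InNP}
The lifting problem is in NP.
\end{thm}

\begin{proof}
First we check the input. Links are PL invariants, and the open stars of the vertices
cover $M$. So we must check that the link of each vertex of $M$ is a 2-sphere or a disc,
and that at each vertex of $S$ the pair of links is that of one of the six models. Spheres
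and discs are recognized among connected surfaces by their Euler characteristic and
boundary. For the second check, consider the link in $S$ as a graph in the link in $M$. If
the latter is a disc, add its boundary to the graph as a marked circle, and cap it off. In
each model we get a connected graph in $S^2$, and such a graph is determined up to
homeomorphism of $S^2$ by the cyclic orders of the edges at its vertices. It is thus
enough to suppress the vertices of degree 2 and compare with a fixed finite list.

Next, subdivide barycentrically and construct $F$ from disjoint copies of the triangles of
$S$. If an edge lies in two triangles, glue them along it. If it lies in four, glue each
one to the triangle opposite to it in the cyclic order around the edge. Finally, check
that the certificate is a ranking. All of this takes polynomial time, and
Lemma~\ref{Heights} completes the proof.
\end{proof}

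\section{The Main Theorem}\label{SecMain}

To prove hardness we must pass from formulas back to surfaces. The following definition
and theorem are those of \cite[Chapter 6]{BH}. We include the extension to other
3-manifolds from \cite[Chapter 8]{BH}, and we do not require the formula to be free of
repetitions.

\begin{defn}
A generic surface ``almost realizes'' a symmetric 3-sat formula $\Phi$ if each of its
double arcs has two strips and, for some numbering of the arcs and naming of the strips,
its lifting formula is almost equal to $\Phi$.
\end{defn}

\begin{thm}\label{Main}
Let $X$ be the ball $D^3$, or any other fixed compact 3-manifold. From a symmetric 3-sat
formula $\Phi$ one can compute, in polynomial time, a triangulated pair $(M,S)$ such that:

1) $M$ is homeomorphic to $X$;

2) $S$ is a generic surface without branch values, and its underlying surface is closed
and orientable;

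3) $S$ almost realizes $\Phi$.
\end{thm}

By Theorem~\ref{Criterion}, this $S$ is liftable iff $\Phi$ is satisfiable. With
Lemma~\ref{NAE} and Theorem~\ref{InNP} we obtain:

\begin{res}
The lifting problem is NP-complete. It remains NP-hard for closed orientable immersed
surfaces in $D^3$, or in any fixed compact 3-manifold.
\end{res}

\section{The Lifting Formula of a Chart}\label{SecChart}

In this section we turn a system of curves on a surface into a generic surface, and read
the lifting formula from the curves.

\begin{defn}\label{Chart}
Let $\Sigma$ be a closed oriented surface.

1) A ``chart'' on $\Sigma$ consists of directed closed curves $C_1,\dots,C_n$, which meet
themselves and each other only at finitely many ``crossings''. At a crossing, three
``strands'' meet like three lines through a point. The pieces of the curves between
crossings are colored red and blue, so that the six ends at each crossing alternate in
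color. Write $R$ and $B$ for the unions of the closed red and blue pieces.

2) Each strand changes color at its crossing. A strand of $C_j$ has the literal $x_j$ if
it runs from blue to red, and $\neg x_j$ if it runs from red to blue. The ``formula of the
chart'' has one mirror pair for each crossing, made of the literals of its three strands.

3) Choose PL functions $r,b:\Sigma\to[0,1]$ whose zero sets are $R$ and $B$. The ``surface
of the chart'' is
\[
S=\{(p,t)\in\Sigma\times[-2,2]\;:\; t=r(p)\ \text{ or }\ t=0\ \text{ or }\ t=-b(p)\}.
\]
\end{defn}

In the language of \cite{CK1}, we are using permutation charts of degree 3 without black
vertices. The directions are arbitrary, and serve only to name the strips. Notice that the
three graphs in 3) are not the sheets of $S$. Where two graphs touch, each sheet passes
from one of them to the other (Figure~\ref{Fig}A).

\begin{figure}[ht]
\centering
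\begin{tikzpicture}[scale=0.9]
\node at (-0.7,1.4) {A};
\draw (0,0)--(6,0) node[right] {$t=0$};
\draw (0,1)--(1,1)--(2,0)--(3,1)--(6,1) node[right] {$t=r$};
\draw (0,-1)--(3,-1)--(4,0)--(5,-1)--(6,-1) node[right] {$t=-b$};
\draw[line width=1.7pt] (0,1)--(1,1)--(2,0)--(4,0)--(5,-1)--(6,-1);
\fill[red] (2,0) circle (3pt);
\fill[blue] (4,0) circle (3pt);
\node at (2,-0.4) {$R$};
\node at (4,0.4) {$B$};
\begin{scope}[xshift=11cm]
\node at (-2.4,1.4) {B};
\draw[blue,thick,dashed] (270:1.2)--(0,0);
\draw[red,thick,->] (0,0)--(90:1.2);
\draw[blue,thick,dashed] (30:1.2)--(0,0);
\draw[red,thick,->] (0,0)--(210:1.2);
\draw[red,thick] (330:1.2)--(0,0);
\draw[blue,thick,dashed,->] (0,0)--(150:1.2);
\node at (90:1.5) {$C_1$};
\node at (210:1.6) {$C_2$};
\node at (150:1.6) {$C_3$};
\end{scope}
\end{tikzpicture}
\caption{A: the surface over a path that crosses a red piece and a blue piece, with one
sheet in bold. B: a crossing with the mirror pair $N(x_1,x_2,\neg x_3)$; blue is dashed.}
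\label{Fig}
\end{figure}

The next lemma triangulates $S$, and shows that only the zero sets of $r$ and $b$ matter.

\begin{lem}\label{Cells}
Let $U$ be a compact polyhedron and let $r,b:U\to[0,1]$ be PL functions.

1) Triangulate $U$ so that $r$ and $b$ are linear on each simplex. Over each simplex, take
the graphs of $-2$, $-b$, $0$, $r$ and $2$, and the closed regions between consecutive
graphs. These sets form a complex of convex cells on $U\times[-2,2]$.

2) Let $r',b':U\to[0,1]$ be PL functions with the same zero sets as $r,b$ respectively.
Then some PL homeomorphism of $U\times[-2,2]$ takes $(p,r(p))$, $(p,0)$ and $(p,-b(p))$ to
$(p,r'(p))$, $(p,0)$ and $(p,-b'(p))$, for every $p\in U$.
\end{lem}

\begin{proof}
1) The region between two linear functions $f\leq g$ on a simplex $\sigma$ is a convex
polytope. Its faces are the graphs of $f$ and $g$, and the regions between them, over the
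faces of $\sigma$. Any two of our five graphs over $\sigma$ meet over a face of $\sigma$,
or not at all. So the cells meet in common faces.

2) Use a triangulation on which all four functions are linear. Each cell is spanned by the
points of one or two graphs over the vertices of a simplex. Which of these points coincide
depends only on the zero sets, so the two cell complexes are isomorphic. The induced
simplicial map of their barycentric subdivisions is a PL homeomorphism. Each graph over a
simplex is itself a simplex, on which this map is affine, so the map has the required
form.
\end{proof}

\begin{thm}\label{ChartThm}
The surface $S$ of a chart is generic and has no branch values. Its underlying surface is
closed and orientable. Its double arcs are the curves $C_j\times\{0\}$, each of them has
two strips, and these can be named so that the lifting formula is the formula of the
chart.
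\end{thm}

\begin{proof}
\emph{The local model.} Let $E$ be the plane $u_1+u_2+u_3=0$ in $\R^3$. Let $\mu(u)$ be
the median of the three coordinates, and put
\[
r_0=\max(u_1,u_2,u_3)-\mu,\qquad b_0=\mu-\min(u_1,u_2,u_3).
\]
On each of the lines $L_l=\{u_l=u_{l+1}\}$, color the half where $u_l\geq u_{l+2}$ red and
the other half blue. The six rays alternate in color. The red ones form the zero set of
$r_0$, and the blue ones form the zero set of $b_0$.

Every point of $\Sigma$ has a disc neighborhood $U$ that can be identified, preserving
colors, with a disc in $E$ on which $r_0,b_0\leq 1$. By Lemma~\ref{Cells}(2) we may assume
that $r=r_0$ and $b=b_0$ on $U$. This changes neither the projection $S\to\Sigma$ nor the
order of the $t$-coordinates in its fibers. Now $r_0$, $0$ and $-b_0$ are just the three
numbers $u_l-\mu$, listed in decreasing order. So over $U$, the set $S$ is the union of
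\[
D_l=\{(u,t)\;:\;t=u_l-\mu(u)\},\qquad l=1,2,3.
\]
The map
\[
(u,t)\longmapsto (t+\mu(u))\cdot(1,1,1)-u
\]
is a PL homeomorphism $E\times\R\to\R^3$, and it takes $D_l$ to the $l$th coordinate
plane.

It follows that $S$ is generic, with sheets $D_l$ and with no branch or boundary values.
Since $D_l\cap D_{l+1}=L_l\times\{0\}$, the double arcs are the curves $C_j\times\{0\}$
and the triple values are the crossings. Each sheet projects homeomorphically onto $U$.
The underlying surface is therefore a 3-fold covering of $\Sigma$, so it is closed and
orientable.

\emph{The strips.} The $t$-coordinates of $D_l$ and $D_{l+1}$ differ by $u_l-u_{l+1}$,
which changes sign across $L_l$. Hence, of the two sheets that cross along
$C_j\times\{0\}$, exactly one has the larger $t$-coordinate on the left of $C_j$. This
rule makes sense along the whole curve, so there are two strips. Name the one that it
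selects $1$.

\emph{The formula.} Consider a crossing, and suppose first that all three strands run from
blue to red. The cyclic permutation of the coordinates is a rotation of $E$. It preserves
the colors, and permutes the lines $L_l$ together with the half-planes $\{u_l>u_{l+1}\}$.
So these half-planes lie either all on the left of their strands, or all on the right.

In the first case $D_l$ is in the 1-strip along $L_l$, so for every $l$ the literal of
this strand says ``$D_l$ is higher than $D_{l+1}$''. In the second case it says the
opposite, for every $l$. Negating all three literals only exchanges the two clauses of a
mirror pair. So in both cases Definitions~\ref{Formula} and \ref{Chart}(2) give the same
pair.

Finally, if a strand runs from red to blue instead, then its literal is negated and the
names of the two strips along it are exchanged. The literal therefore makes the same
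statement as before.
\end{proof}

\section{The Lifting Problem is NP-hard}\label{SecHard}

Two tasks remain in the proof of Theorem~\ref{Main}. We will draw the given formula as a
chart on a surface in $\R^3$, and then triangulate.

\subsection{Realizing a formula with a chart}

We use a board with wires on both faces, as in a printed circuit.

\begin{lem}\label{Board}
Every symmetric 3-sat formula $\Phi$ is almost equal to the formula of a chart on the
boundary of a compact 3-manifold $H\subset\R^3$.
\end{lem}

\begin{proof}
1) \emph{Balancing.} For each of the three literals $\lambda$ of each mirror pair of
$\Phi$, add the pair $N(\lambda,\neg\lambda,\neg\lambda)$. We get an almost equal formula
\[
\Phi'=\bigwedge_{k=0}^{T-1}N(\lambda_{k,1},\lambda_{k,2},\lambda_{k,3}),
\]
four times as long as $\Phi$. Each variable has as many positive as negative occurrences
among the $\lambda_{k,l}$.

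2) \emph{Crossings.} For $m=1,\dots,6T$, call $p_m=(m,0,1)$ a ``terminal''. Color it red
if $m$ is even and blue if $m$ is odd. Join the point $v_k=(6k+1,-1,1)$ to each of
$p_{6k+1},\dots,p_{6k+6}$ by a segment with the color of that terminal. This gives $T$
disjoint crossings in a horizontal plane. The strands at $v_k$ are the paths
$p_{6k+l}\,v_k\,p_{6k+l+3}$ for $l=1,2,3$. Assign the $l$th strand to $\lambda_{k,l}$.
Direct it from blue to red if this literal is positive, and from red to blue if it is
negative.

3) \emph{Pairing.} By 1), the strands assigned to each variable can be arranged in a
cyclic order in which positive and negative literals alternate. Pair the last terminal of
each strand with the first terminal of the next one. Paired terminals have the same color,
and each terminal belongs to exactly one pair. Number the pairs $e=1,\dots,3T$, and let
$e(m)$ be the number of the pair that contains $p_m$.

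4) \emph{Wiring.} Let $P$ be the square $[-2,6T+1]^2$ with the $6T$ open squares
\[
(m,\,m+\tfrac12)\times(e(m),\,e(m)+\tfrac12)
\]
removed. Their closures are disjoint, so $H=P\times[0,1]$ is a compact 3-manifold. Let
$\Sigma=\partial H$, with the boundary orientation. If the $e$th pair is $\{p_m,p_{m'}\}$,
join its terminals by the following polygonal ``wire'', and give it their color:
\[
(m,0,1)\to(m,e,1)\to(m,e,0)\to(m',e,0)\to(m',e,1)\to(m',0,1).
\]
The wire runs along the top of the board, down a corner of one hole, along the bottom, up
a corner of another hole, and back along the top. At each of its points one of the first
two coordinates is an integer, so it avoids the removed squares and lies in $\Sigma$. Off
the bottom face, different wires have different first coordinates. On the bottom face they
have different second coordinates. So the wires are disjoint, and they meet the segments
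of 2) only at the terminals.

The wires join the strands assigned to $x_j$ into a single directed closed curve $C_j$.
These curves form a chart whose formula is $\Phi'$.
\end{proof}

\subsection{The triangulation}

\begin{proof}[Proof of Theorem~\ref{Main}]
Construct $H$, $\Sigma$, $R$ and $B$ as in Lemma~\ref{Board}. Fix a triangulation of $X$;
for $D^3$ one tetrahedron will do. Identify one of its tetrahedra with a tetrahedron
$\Delta\subset\R^3$ that contains $H$ in its interior, and whose vertices have integer
coordinates of size $O(T)$.

Cut $\Delta$ by the planes on which one coordinate takes a value in
$\frac12\Z\cap[-2,6T+1]$, and by the vertical planes through the $6T$ segments $v_kp_m$.
These $O(T)$ planes divide $\Delta$ into $O(T^3)$ convex cells, which can be listed with
their incidences in polynomial time (see \cite{EOS}). Each of $H$, $\Sigma$, $R$ and $B$
is a union of cells. Subdivide barycentrically, and extend the subdivision over the other
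simplices of $X$ by coning, in order of increasing dimension.

Now $R$ and $B$ are full subcomplexes of $\Sigma$. Let $r$ be $0$ at the vertices of $R$,
$1$ at the other vertices of $\Sigma$, and linear on each simplex. By fullness, its zero
set is exactly $R$. Define $b$ from $B$ in the same way.

Cut $X$ along $\Sigma$ and insert $\Sigma\times[-2,2]$, with the cells of
Lemma~\ref{Cells}(1). These cells agree with the triangulation of $\Sigma$ at both ends,
and there are boundedly many over each simplex. We have only added a collar to $H$, so the
resulting manifold $M$ is homeomorphic to $X$. The surface $S$ of the chart is a union of
cells, and one more barycentric subdivision makes $(M,S)$ a simplicial pair.

In dimension 3, a barycentric subdivision is computed by listing the chains of at most
four cells. Hence every step takes polynomial time. By Theorem~\ref{ChartThm}, $S$ is
generic and has no branch values, its underlying surface is closed and orientable, and its
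lifting formula is $\Phi'$. Thus $S$ almost realizes $\Phi$.
\end{proof}

\end{document}
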